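\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{Def}{Definition}

\newcommand\E{\mathcal{E}}
\newcommand\eps{\varepsilon}
\newcommand\ms[1]{\lVert #1\rVert}

\begin{document}

\title{Hedetniemi's conjecture is almost always true}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hedetniemi's conjecture on the chromatic number of a tensor product is known to fail very badly. We prove that a typical sparse graph nevertheless belongs to no counterexample. More precisely, for every $d$ in a set of density $1$, the random graph $G=G(n,d/n)$ satisfies, with high probability, $\chi(G\times H)=\min\{\chi(G),\chi(H)\}$ simultaneously for \emph{all} graphs $H$. The proof locates, up to an additive constant, the average degree at which the $k$-color exponential graph of $G$ becomes $k$-colorable. We also show that the conjecture holds for almost all pairs of graphs on $n$ vertices.
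\end{abstract}

\section{Introduction}
The \emph{tensor product} $G\times H$ of two finite graphs has vertex set $V(G)\times V(H)$, with $(g,h)\sim(g',h')$ exactly when $g\sim g'$ and $h\sim h'$. A proper coloring of either factor lifts to the product, and Hedetniemi~\cite{He} conjectured in 1966 that one can never do better, so that
\begin{equation}\label{eq:conj}
\chi(G\times H)=\min\{\chi(G),\chi(H)\}.
\end{equation}
Call $G$ \emph{good} if (\ref{eq:conj}) holds for every simple graph $H$. Much of the work on the conjecture consisted of finding good graphs. For example, $G$ is good if $\chi(G)\le4$ \cite{ElSa}, or if each of its vertices lies in a clique of size $\chi(G)-1$ \cite{BuErLo}. The survey \cite{Zh25} describes further results of this kind.

Shitov~\cite{Sh} found the first graphs that are not good. Tardif and Zhu~\cite{TaZh} showed that the two sides of (\ref{eq:conj}) can be arbitrarily far apart, He and Wigderson~\cite{HeWi} that they can differ by a constant factor, and Zhu~\cite{Zh20} that the factor can approach $2$. Most recently, Raanes~\cite{Ra} constructed graphs of arbitrarily large chromatic number whose product has bounded chromatic number (see \cite{Ze} for a correction, which gives the bound $5$).

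These results concern the worst case, and they leave open whether the failure of (\ref{eq:conj}) is the rule or the exception. Sparse random graphs are a natural test. They have almost no triangles, so criteria based on cliques say nothing about them. They are also the raw material of the counterexamples in \cite{Sh,HeWi}, which start from such a graph, destroy its short cycles, and replace each vertex by a large clique.

In this paper, we show that sparse random graphs themselves are good. Throughout, ``with high probability'' (w.h.p.) refers to the limit $n\to\infty$ with all other parameters fixed.

\begin{thm}\label{thm:main}
There is a set $\mathcal D\subset(0,\infty)$ of asymptotic density $1$ such that for every $d\in\mathcal D$, w.h.p.\ the random graph $G=G(n,d/n)$ satisfies
\[
\chi(G\times H)=\min\{\chi(G),\chi(H)\}\qquad\text{for every simple graph }H.
\]
Moreover, for every sufficiently large $d$, w.h.p.\ $\chi(G\times H)\ge\min\{\chi(G)-1,\chi(H)\}$ for every simple graph $H$.
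\end{thm}

The graph $H$ may depend on $G$ and may have any size. Theorem~\ref{thm:main} is really a statement about the \emph{exponential graph} $\E_k(G)$, whose definition we recall in Section~\ref{sec:defs}. Put
\[
d_k=(2k-1)\ln k.
\]
Coja-Oghlan and Vilenchik~\cite{CoVi} proved that $G(n,d/n)$ is w.h.p.\ $k$-colorable when $d<d_k-2\ln2-o_k(1)$. In that range $\E_k(G)$ has loops, and so has no proper coloring at all. We show that a bounded increase in $d$ makes it $k$-colorable.

\begin{thm}\label{thm:exp}
There are absolute constants $C$ and $k_0$ such that if $k\ge k_0$ and $d\ge d_k+C$, then w.h.p.\ $\E_k(G(n,d/n))$ is $k$-colorable.
\end{thm}

Since $d_{k+1}-d_k\sim2\ln k$, these two results together determine what happens for all large $d$ outside a sequence of bounded windows. We do not know whether the error of $1$ in Theorem~\ref{thm:main} is needed inside the windows. Nor can we show that $G(n,1/2)$ is good. For dense graphs we prove (\ref{eq:conj}) when both factors are typical.

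\begin{thm}\label{thm:dense}
There is a family $\mathcal G_n$ containing a $1-o(1)$ fraction of all graphs on $[n]$ such that \eqref{eq:conj} holds for all $G,H\in\mathcal G_n$.
\end{thm}

To prove Theorem~\ref{thm:exp}, we must assign a color to every map $\phi:V(G)\to[k]$. The obvious choice is a color that $\phi$ uses most often. This gives only an asymptotic result, because near $d_k$ the classes of average size are small enough to have no edges between them. Our main new idea is that such pairs of sets form rigid clusters, most of which can be given an orientation (Lemma~\ref{lem:clusters}). The orientations break all ties except those between two maps of a very special kind, and a first moment argument shows that no two such maps are adjacent (Lemma~\ref{lem:main}). The rigidity is a two-sided form of the overlap gap property that Gamarnik and Sudan~\cite{GaSu} found for independent sets. Our use of overlap matrices goes back to Achlioptas and Naor~\cite{AcNa}.

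We ignore rounding wherever it does not affect the argument, and we make no attempt to optimize constants.

\section{Definitions and Basic Results}\label{sec:defs}
Let $G$ be a simple graph on vertex set $V$. Two sets $A,B\subseteq V$, not necessarily disjoint, are \emph{anticomplete} if no edge has one end in $A$ and the other in $B$. The \emph{classes} of a map $\phi:V\to[k]$ are the sets $\phi^{-1}(i)$. Two maps $\phi,\psi$ are \emph{co-proper} if $\phi^{-1}(i)$ and $\psi^{-1}(i)$ are anticomplete for every $i$. The \emph{exponential graph} $\E_k(G)$ has the maps $V\to[k]$ as its vertices and the co-proper pairs as its edges. Its loops are the proper $k$-colorings of $G$. The following observation is essentially due to El-Zahar and Sauer~\cite{ElSa}.

\begin{lem}\label{lem:reduction}
If $\E_k(G)$ is $k$-colorable, then $\chi(G\times H)\ge\min\{k+1,\chi(H)\}$ for every simple graph $H$.
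\end{lem}
\begin{proof}
Suppose that $\chi(G\times H)=c\le k$, and let $H'$ be the join of $H$ and $K_{k-c}$. Spending one new color on each new vertex gives a proper $k$-coloring $\Psi$ of $G\times H'$. The map $h\mapsto\Psi(\cdot,h)$ is a homomorphism from $H'$ to $\E_k(G)$. Thus $\chi(H)+k-c=\chi(H')\le k$.
\end{proof}

Until Section~\ref{sec:dense}, we fix
\[
\eps=10^{-6},\qquad \delta=\eps^2/12,\qquad \kappa=1/15000.
\]
The constant $C>0$ will be chosen at the end of Section~\ref{sec:moment}, and $k$ is sufficiently large in terms of $C$. Constants implied by $O(\cdot)$ are absolute, and in particular do not depend on $C$ or $k$. We write $\ell=\ln k$ and $d=d_k+C$, and we let $G$ be a uniformly random graph on $V=[n]$ with $m=\lceil dn/2\rceil$ edges.

The \emph{mass} of $A\subseteq V$ is $\ms A=k|A|/n$, so the classes of any map have average mass $1$. Similarly, the \emph{weight} of $\Pi\subseteq V\times V$ is $k^2|\Pi|/n^2$. We say that $G$ \emph{avoids} $\Pi$ if $u\not\sim v$ for all $(u,v)\in\Pi$. A quantity has \emph{exponent at most $E$} if it is at most $\exp((E+o(1))n/k)$. For instance, the number of sets of mass $s=O(1)$ has exponent at most $s\ell+O(1)$, and the number of subsets of one such set has exponent $O(1)$.

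\begin{lem}\label{lem:avoid}
Let $\Pi\subseteq V\times V$ be a symmetric set of weight $Q$. The probability that $G$ avoids $\Pi$ has exponent at most $-(\ell-1)Q$. It also has exponent at most
\[
-\ell Q-C/2+1+\max\{k-Q,0\}.
\]
\end{lem}
\begin{proof}
The probability is at most $(1-q)^m$, where $q=Q/k^2-1/n$. The first bound follows from $1-q\le e^{-q}$ and $d/(2k)\ge\ell-1$. For the second, we bound the concave function $\ln(1-q)$ by its tangent at $q=1/k$, which gives the exponent
\[
\frac{kd}2\ln\Big(1-\frac1k\Big)-\frac{d}{2(k-1)}(Q-k).
\]
The first term is at most $-d/2-d/(4k)\le-k\ell-C/2+1$, and $\ell\le d/(2(k-1))\le\ell+1$.
\end{proof}

\section{Strong and Weak Sets}
Call a subset of $V$ \emph{large} if its mass is at least $1-\eps$. Let $\Gamma$ be the graph whose vertices are the large sets, two of them being adjacent if they are anticomplete in $G$. Loops are allowed. We use the function
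\[
f(a,b)=a+b-2ab=(1-a)+(1-b)-2(1-a)(1-b),
\]
which is at most $3\eps$ when $a,b\in[1-\eps,1+2\eps]$.

\begin{lem}\label{lem:typical}
W.h.p.\ the following statements hold.
\begin{enumerate}
\item[(i)] Every non-isolated vertex of $\Gamma$ has mass less than $1+2\eps$.
\item[(ii)] Every edge $AB$ of $\Gamma$ satisfies $\ms{A\cap B}\le0.01$ or $\ms{A\cap B}\ge0.99$.
\item[(iii)] If $AB$ and $A'B'$ are edges of $\Gamma$ with $\ms{(A\cup A')\cap(B\cup B')}\le1$, then
\[
f(\ms{A\cap A'},\ms{B\cap B'})\le f(\ms A,\ms B)+f(\ms{A'},\ms{B'})+\eps/10.
\]
\end{enumerate}
\end{lem}
\begin{proof}
The sizes of the sets involved, and of their intersections, can be chosen in polynomially many ways. It therefore suffices to fix these sizes and show that the expected number of violations has an exponent that is negative and bounded away from $0$.

If $A,B,A\cap B$ have bounded masses $a,b,c$, then $(A\times B)\cup(B\times A)$ has weight $2ab-c^2$. By Lemma~\ref{lem:avoid}, the expected number of such anticomplete pairs has exponent at most
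\[
\ell\,(f(a,b)-c+c^2)+O(1).
\]
For (i), we pass to subsets with $a=1+2\eps$ and $b=1-\eps$. Then $c\le1$ and $f(a,b)=-\eps+4\eps^2<0$, so the exponent is negative for large $k$. From now on we need only consider sets of mass at most $1+2\eps$. For (ii), we have $f(a,b)\le3\eps$, while $c-c^2\ge0.0099$ for $c\in[0.01,0.99]$.

For (iii), let $a,b,a',b'$ be the four masses, and put $p=\ms{A\cap A'}$, $q=\ms{B\cap B'}$ and $\omega=\ms{(A\cup A')\cap(B\cup B')}$. The union of the four sets has mass $a+a'-p+b+b'-q-\omega$. The set $(A\times B)\cup(A'\times B')$ has weight $ab+a'b'-pq$, and meets its transpose in weight at most $\omega^2$. The exponent is thus at most
\[
\ell\,\big(f(a,b)+f(a',b')-f(p,q)-\omega+\omega^2\big)+O(1).
\]
If $\omega\le1$ and the inequality in (iii) fails, this is at most $-\eps\ell/10+O(1)<0$.
\end{proof}

For the rest of this section, assume that $G$ satisfies the conclusions of Lemma~\ref{lem:typical}. An edge $AB$ of $\Gamma$ is \emph{split} if $\ms{A\cap B}\le0.01$. The next lemma says that a walk in $\Gamma$ that begins with a split edge can never drift far from it.

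\begin{lem}\label{lem:clusters}
Every component of $\Gamma$ that contains a split edge is bipartite, and all of its edges are split. Any two sets on the same side of such a component intersect in mass at least $0.89$. If $\alpha$ and $\beta$ are the largest masses on the two sides, then $\min\{\alpha,\beta\}\le1+\eps/4$.
\end{lem}
\begin{proof}
Fix a split edge $AB$. Starting from the ordered pair $(A,B)$, repeatedly replace one coordinate by another neighbor of the other coordinate. Every edge of the component is reached in at least one order. For a pair $(A',B')$ reached in this way, put
\[
p=\ms{A\cap A'},\qquad q=\ms{B\cap B'},\qquad \sigma=p+q.
\]
The union of two neighbors of a vertex of $\Gamma$ is again a neighbor. By Lemma~\ref{lem:typical}(i), the symmetric difference of two neighbors therefore has mass at most $6\eps$, so each step changes $\sigma$ by at most $6\eps$. Initially $\sigma\ge2-2\eps$. Whenever $\sigma\ge1.89$, we have
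\begin{equation}\label{eq:omega}
\ms{(A\cup A')\cap(B\cup B')}\le\ms{A\cap B}+\ms{A'\setminus A}+\ms{B'\setminus B}\le0.13.
\end{equation}
If $\sigma$ ever dropped below $1.9$, then at the first such step we would have $\sigma\ge1.89$ and $f(p,q)\ge\sigma-\sigma^2/2>0.09$. But Lemma~\ref{lem:typical}(iii) gives $f(p,q)\le7\eps$. Hence $\sigma\ge1.9$ throughout, and in particular $p,q\ge0.89$.

By (\ref{eq:omega}) and Lemma~\ref{lem:typical}(ii), every edge reached is split. No set occurs both as a first and as a second coordinate, since it would meet each of $A$ and $B$ in mass at least $0.89$, forcing $\ms{A\cap B}>0.01$. So the component is bipartite. As any of its edges could have played the role of $AB$, two sets on the same side intersect in mass at least $0.89$.

Finally, choose edges $AB$ and $A'B'$, with $A$ and $A'$ on the same side, such that $\ms A=\alpha$ and $\ms{B'}=\beta$. Write $a'=\ms{A'}$ and $b=\ms B$. The function $f$ decreases in each variable when the other exceeds $1/2$, so $f(p,q)\ge f(a',b)$. Lemma~\ref{lem:typical}(iii) now gives
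\[
0\le f(\alpha,b)+f(a',\beta)-f(a',b)+\eps/10\le2-\alpha-\beta+24\eps^2+\eps/10,
\]
whence $\alpha+\beta\le2+\eps/2$.
\end{proof}

\begin{Def}
In each component of $\Gamma$ with a split edge, choose a side whose largest mass is $\min\{\alpha,\beta\}$. The sets on this side are \emph{weak}, and those on the other side are \emph{strong}. A large set that is neither weak, strong, nor isolated in $\Gamma$ is \emph{diagonal}. A map $V\to[k]$ is \emph{passive} if each of its large classes is weak or diagonal.
\end{Def}

\begin{lem}\label{lem:witness}
Every diagonal set contains an independent set of mass at least $0.99$. If $A$ is weak, then it meets every set anticomplete to it in mass at most $0.01$, and there are anticomplete sets $A^*\subseteq A$ and $B^*$ with $\ms{A^*}\ge0.89$ and $\ms{B^*}\ge\ms A$.
\end{lem}
\begin{proof}
The intersection of a diagonal set with any of its neighbors in $\Gamma$ is independent, and has mass at least $0.99$ by Lemma~\ref{lem:typical}(ii). Now let $A$ be weak. If $B$ is anticomplete to $A$ and $B'$ is a neighbor of $A$, then $A$ and $B\cup B'$ form an edge of $\Gamma$, which is split. For the last claim, let $B^*$ be a strong set of maximum mass in the component of $A$, let $A'$ be a neighbor of $B^*$, and take $A^*=A\cap A'$.
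\end{proof}

\section{Passive Maps}\label{sec:moment}
This section is devoted to our main technical lemma. Roughly speaking, a co-proper pair whose classes have masses $a_i$ and $b_i$ occurs with exponent $-\ell\sum_i(1-a_i)(1-b_i)$ at best, up to lower order terms. Passivity makes almost every kind of color costly in this sum. The exceptions are colors for which one class has mass close to $1$ and the other is not large, and for these Lemma~\ref{lem:witness} supplies additional non-edges.

\begin{lem}\label{lem:main}
If $C$ is a sufficiently large absolute constant, then w.h.p.\ no two passive maps, equal or not, are co-proper.
\end{lem}
\begin{proof}
Suppose that $G$ satisfies the conclusions of Lemma~\ref{lem:typical} and that $\phi,\psi$ are co-proper passive maps. We extract from them a certificate, consisting of some sets and a collection of pairs that $G$ avoids, and then take a union bound over certificates.

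\medskip\noindent\emph{Step 1: The colors.}
Put $A_i=\phi^{-1}(i)$, $B_i=\psi^{-1}(i)$ and $z_{ij}=\ms{A_i\cap B_j}$. Define
\[
a_i=\ms{A_i},\quad b_i=\ms{B_i},\quad c_i=z_{ii},\quad x_i=a_i-c_i,\quad y_i=b_i-c_i,\quad s_i=x_i+y_i.
\]
Note that $a_i,b_i\le1+2\eps$ and $\sum x_i=\sum y_i=\sum(1-c_i)$. Let
\[
X=\max\Big\{1,\sum_i x_i\Big\},\qquad \theta=\frac{\ln X}{\ell}\in[0,1].
\]
Let $S=\{i:c_i\ge0.95\}$ and $P=[k]\setminus S$. For $i\in S$ we have $x_i,y_i\le0.06$. If $A_i$ and $B_i$ are both large, then they are adjacent in $\Gamma$. Neither is strong, so both are diagonal and $i\in S$. Hence $\min\{a_i,b_i\}<1-\eps$ for all $i\in P$.

Let $I=\{i\in P:a_i>1-\eps/2\}$ and $I'=\{i\in P:b_i>1-\eps/2\}$. For $i\in I\cup I'$, put $t_i=1-\min\{a_i,b_i\}\in(\eps,1]$. Exchanging $\phi$ and $\psi$ if necessary, we may assume that
\[
T:=\sum_{i\in I}t_i\ge\sum_{i\in I'}t_i.
\]
The product $(1-a_i)(1-b_i)$ is at least $-2\eps t_i$ for $i\in I\cup I'$, and at least $\eps^2/2$ for all other $i\in P$. Therefore
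\begin{equation}\label{eq:product}
-\sum_{i\in P}(1-a_i)(1-b_i)\le4\eps T-\frac{\eps^2}2\,|P\setminus(I\cup I')|.
\end{equation}

For some colors, it will be more efficient not to record the classes in full. Set $\kappa_i=\kappa t_i$ for $i\in I$ and $\kappa_i=0$ otherwise, and define
\[
\Delta_i=c_is_i+x_iy_i-\theta s_i/2,\qquad D=\{i\in P:\Delta_i<-\kappa_i\},\qquad K=P\setminus D.
\]
The colors in $D$ are \emph{dropped}, and those in $S\cup K$ are \emph{kept}. We divide the colors $j\in I$ into four types.
\begin{enumerate}
\item $j$ is dropped.
\item $j$ is kept, and some kept $i\ne j$ has $z_{ji}\ge0.2$ and $\ms{A_i\setminus B_j}\ge t_j/25$. Such an $i$ lies in $K$, since $y_i\ge0.2$.
\item $j$ is not of type 1 or 2, and $A_j$ is weak.
\item $j$ is not of type 1 or 2, and $A_j$ is diagonal.
\end{enumerate}

\medskip\noindent\emph{Step 2: The certificate.}
The \emph{record} assigns a label to each $v\in V$. If $\phi(v)=\psi(v)$, the label is this common color. Otherwise, it is the pair $(\phi(v),\psi(v))$ with each dropped color replaced by the symbol $*$. The record determines $A_i$ and $B_i$ for kept $i$, and $A_i\cap B_i$ for dropped $i$. The graph $G$ avoids
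\[
\Pi_0=\bigcup_{i\text{ kept}}\big((A_i\times B_i)\cup(B_i\times A_i)\big)\ \cup\ \bigcup_{i\in D}(A_i\cap B_i)^2,
\]
whose weight is
\begin{equation}\label{eq:weight}
Q_0=\sum_{i=1}^kc_i^2+\sum_{i\text{ kept}}(2c_is_i+2x_iy_i)-\sum_{\substack{i,j\text{ kept}\\ i\ne j}}z_{ij}z_{ji}.
\end{equation}
In particular, $Q_0\ge\sum c_i^2\ge\sum(2c_i-1)\ge k-2X$.

Let $j$ have type 3. Lemma~\ref{lem:witness} shows that $c_j\le0.01$, and provides anticomplete sets $A_j^*\subseteq A_j$ and $B_j^*$ with $\ms{A_j^*}\ge0.89$ and $\ms{B_j^*\setminus B_j}\ge a_j-b_j\ge t_j/2$. At most five kept colors $i$ satisfy $z_{ji}\ge0.2$, and each of them has $\ms{A_i\setminus B_j}<t_j/25$. So we can choose $W_j\subseteq B_j^*\setminus B_j$ of mass $t_j/20$ that is disjoint from $A_i$ for all these $i$. The graph $G$ avoids $A_j^*\times W_j$.

If $j$ has type 4, then $c_j<0.95$, so by Lemma~\ref{lem:witness} there is an independent set $Z_j\subseteq A_j\setminus B_j$ of mass $0.04$.

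The \emph{certificate} consists of the record and the sets $A_j^*,W_j,Z_j$. Let us see how much weight these sets add to $\Pi_0$. A pair $(u,v)\in A_j^*\times W_j$ lies in $\Pi_0$ only if $\psi(u)=\phi(v)$ is a kept color. By the choice of $W_j$, for each $v$ this happens for a set of $u$ of mass at most $0.2$. Thus $\Pi_j=(A_j^*\times W_j)\setminus\Pi_0$ has weight at least $0.69\ms{W_j}$, and the sets $\Pi_j$ are pairwise disjoint. If $(u,v)\in\Pi_j$ and $(v,u)\in\Pi_{j'}$, then $j'=\phi(v)$ and $u\in W_{j'}$, so for given $j$ such pairs have weight at most $0.05\ms{W_j}$. Hence the sets $\Pi_j$ and their transposes add weight at least $1.33\sum\ms{W_j}$. Each $Z_j\times Z_j$ is disjoint from everything counted so far, and adds weight $0.0016\ge t_j/700$.

There are polynomially many choices for the matrix $(z_{ij})$ and the types, so we fix them, subject to the conditions above. Let $\mathcal H$ be the entropy of the record, that is, the sum of $z\ln(k/z)$ over the masses $z$ of its labels. The number of records has exponent at most $\mathcal H$. Given the record, choosing $W_j$ adds $\ell\ms{W_j}+O(1)$ to the exponent, and choosing $A_j^*$ or $Z_j$ adds $O(1)$. Since $0.33/20>1/70$, Lemma~\ref{lem:avoid} shows that the expected number of certificates whose pairs $G$ avoids has exponent at most
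\begin{equation}\label{eq:exponent}
E=-\frac C2+\mathcal H-\ell Q_0-\ell\sum_{\text{type }3}\frac{t_j}{70}-\ell\sum_{\text{type }4}\frac{t_j}{700}+O(X+|P|).
\end{equation}

\medskip\noindent\emph{Step 3: Splitting the exponent among the colors.}
The labels that are single colors contribute $\sum c_i\ln(k/c_i)\le\ell\sum c_i+X$ to $\mathcal H$. Call a label $(i,j)$ \emph{big} if $i,j\in K$, $i\ne j$ and $z_{ij}\ge\delta$. Put $p_*=q_*=X$, and for kept $i$ put $p_i=x_i+X/k$ and $q_i=y_i+X/k$. Let $r_{ij}=1$ if $(i,j)$ is big, and $r_{ij}=p_iq_j/X$ for all other labels that are pairs. Then $\sum r_{ij}\le X/\delta+9X=O(X)$. Because $z\ln(r/z)\le r$, a label $(i,j)$ of mass $z$ contributes at most $z\ln(k/r_{ij})+r_{ij}$ to $\mathcal H$. Here
\[
\ln\frac k{r_{ij}}=
\begin{cases}
\frac\ell2+\frac\ell2&\text{if $(i,j)$ is big},\\[2pt]
\big(\frac{1+\theta}2\ell-\ln p_i\big)+\big(\frac{1+\theta}2\ell-\ln q_j\big)&\text{otherwise.}
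\end{cases}
\]
For each vertex $v$ with $\phi(v)\neq\psi(v)$, we charge the first summand to $\phi(v)$ and the second to $\psi(v)$.

For $i\in K$, let $x_i'$ and $y_i'$ be the total masses of the big labels of the form $(i,\cdot)$ and $(\cdot,i)$, respectively. Put $x_i''=x_i-x_i'$, $y_i''=y_i-y_i'$, $s_i'=x_i'+y_i'$ and $s_i''=s_i-s_i'$. As $-x_i''\ln p_i\le1$ and $-y_i''\ln q_i\le1$, the total charge to a color $i$ is at most
\[
\begin{cases}
\frac{1-\theta}2s_i\ell&\text{if }i\in D,\\[2pt]
\frac12(s_i+\theta s_i'')\ell+2&\text{if }i\in K,\\[2pt]
\frac{1+\theta}2s_i\ell-x_i\ln p_i-y_i\ln q_i&\text{if }i\in S.
\end{cases}
\]

Next, for $i\in K$, let $\sigma_i$ be the sum of $z_{ij}z_{ji}$ over those $j$ for which both $(i,j)$ and $(j,i)$ are big. For all other $j\in K\setminus\{i\}$ we have $z_{ij}z_{ji}\le\delta(z_{ij}+z_{ji})$. The last sum in (\ref{eq:weight}) is therefore at most
\[
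2\sum_{i\in S}x_iy_i+\sum_{i\in K}(\sigma_i+3\delta).
\]
We combine these bounds and add $\ell\sum_i(c_i+s_i/2-1)$, which equals zero. The result is
\begin{equation}\label{eq:split}
\mathcal H-\ell Q_0\le\ell\sum_{i=1}^kF_i+O(X+|P|),
\end{equation}
where
\[
F_i=-(1-c_i)^2+
\begin{cases}
(1-\frac\theta2)s_i&\text{if }i\in D,\\[2pt]
(1-2c_i)s_i-2x_iy_i+\frac\theta2s_i''+\sigma_i+3\delta&\text{if }i\in K,\\[2pt]
(1+\frac\theta2-2c_i)s_i-(x_i\ln p_i+y_i\ln q_i)/\ell&\text{if }i\in S.
\end{cases}
\]

\medskip\noindent\emph{Step 4: The colors in $S$.}
Let $i\in S$ and $w=1-c_i\le0.05$. The part of $F_i$ involving $x_i$ is
\[
x_i\Big(\frac\theta2-1+2w-\frac{\ln p_i}\ell\Big).
\]
If $x_i\ge k^{-1/4}$, then $-\ln p_i\le\ell/4$, and this is at most $-0.15x_i\le-\theta x_i/7$. Otherwise we use $-\ln p_i\le(1-\theta)\ell$ and $2wx_i\le w^2/2+2k^{-1/4}x_i$ to bound it by $-\theta x_i/2+w^2/2+2k^{-1/4}x_i$. The same applies to $y_i$, so $F_i\le-\theta s_i/7+2k^{-1/4}s_i$. Consequently
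\begin{equation}\label{eq:S}
\ell\sum_{i\in S}F_i\le-\frac{\ln X}7\sum_{i\in S}s_i+O(X).
\end{equation}

\medskip\noindent\emph{Step 5: The colors in $P$.}
Since $(1-a_i)(1-b_i)=(1-c_i)^2-(1-c_i)s_i+x_iy_i$, we can write
\[
F_i=-(1-a_i)(1-b_i)+
\begin{cases}
\Delta_i&\text{if }i\in D,\\
3\delta-g_i&\text{if }i\in K,
\end{cases}
\qquad\text{where }g_i=c_is_i+x_iy_i-\frac\theta2s_i''-\sigma_i.
\]
Let $i\in K$. If $s_i=0$, then $g_i=0$. Otherwise, the inequality $\Delta_i\ge-\kappa_i$ says that $\theta/2\le c_i+(x_iy_i+\kappa_i)/s_i$, and so
\begin{equation}\label{eq:gain}
g_i+\kappa_i\ge c_is_i'+\frac{x_iy_is_i'}{s_i}-\sigma_i
=c_is_i'+\frac{x_ix_i'y_i''+y_iy_i'x_i''}{s_i}+(x_i'y_i'-\sigma_i).
\end{equation}
All three terms on the right are nonnegative, so $g_i+\kappa_i\ge0$ for every $i\in K$.

Suppose now that $j$ has type 2, and that $i\in K$ is as in the definition of this type. Then $(j,i)$ is big and $y_i\ge y_i'\ge z_{ji}\ge0.2$, while $s_i\le2.1$. Also, $x_i'y_i'-\sigma_i\ge z_{ji}\sum_hz_{ih}$, where the sum runs over those $h\ne j$ for which $(i,h)$ is big. Thus (\ref{eq:gain}) gives
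\[
g_i+\kappa_i\ge\frac1{60}\Big(c_i+x_i''+\sum_hz_{ih}\Big)\ge\frac{\ms{A_i\setminus B_j}}{60}\ge\frac{t_j}{1500}.
\]
A given $i$ serves at most five colors $j$, because $b_i<1.2$. As $2\kappa=1/7500$, it follows that
\[
\sum_{i\in K}g_i\ge2\kappa\sum_{\text{type }2}t_j-\kappa\sum_{\text{types }2,3,4}t_j,
\qquad\text{while}\qquad
\sum_{i\in D}\Delta_i\le-\kappa\sum_{\text{type }1}t_j.
\]
Once the terms $t_j/70$ and $t_j/700$ from (\ref{eq:exponent}) are included, every $j\in I$ therefore contributes at most $-\kappa t_j$, whatever its type. Together with (\ref{eq:product}), this yields
\begin{align}
\sum_{i\in P}F_i-\sum_{\text{type }3}\frac{t_j}{70}-\sum_{\text{type }4}\frac{t_j}{700}
&\le-(\kappa-4\eps)T-\frac{\eps^2}2|P\setminus(I\cup I')|+3\delta|P|\notag\\
&\le-\frac{\eps^2}4|P|.\label{eq:P}
\end{align}
In the last step we used $\kappa\ge8\eps$ and $2T\ge\eps|I\cup I'|$.

\medskip\noindent\emph{Step 6: Conclusion.}
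Substituting (\ref{eq:split}), (\ref{eq:S}) and (\ref{eq:P}) into (\ref{eq:exponent}), we find that for large $k$,
\[
E\le-\frac C2-\frac{\ln X}7\sum_{i\in S}s_i-\frac{\eps^2\ell}8|P|+O(X).
\]
Now $\ell\ge\ln X$ and $s_i\le3$, and $\sum_is_i=2X$ whenever $X>1$. Hence
\[
E\le-\frac C2-\frac{\eps^2}{12}X\ln X+O(X).
\]
The sum of the last two terms is bounded above by an absolute constant for $X\ge1$. We choose $C$ large enough that $E\le-1$. Then w.h.p.\ there is no certificate whose pairs $G$ avoids, as desired.
\end{proof}

\section{The Coloring}
We can now color the exponential graph. Each map will choose one of its large classes according to a priority that is reversed along the edges of $\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Assume that $G$ satisfies the conclusions of Lemmas~\ref{lem:typical} and~\ref{lem:main}. For a map $\phi$ and a color $i$ such that $\phi^{-1}(i)$ is large, define
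\[
\pi_i(\phi)=
\begin{cases}
+\infty&\text{if $\phi^{-1}(i)$ is isolated in $\Gamma$},\\
i&\text{if $\phi^{-1}(i)$ is strong},\\
0&\text{if $\phi^{-1}(i)$ is diagonal},\\
-i&\text{if $\phi^{-1}(i)$ is weak}.
\end{cases}
\]
Every map has a class of mass at least $1$. We give $\phi$ a color $i$ that maximizes $\pi_i(\phi)$.

Suppose that two co-proper maps $\phi$ and $\psi$, possibly equal, receive the same color $j$. Call a color $i$ \emph{common} if $\phi^{-1}(i)$ and $\psi^{-1}(i)$ are both large. These two sets are then adjacent in $\Gamma$, so their priorities are finite and
\[
\pi_i(\phi)=-\pi_i(\psi).
\]
The color $j$ is common, so neither map has an isolated class. If $\pi_j(\phi)=\pi_j(\psi)=0$, then both maps are passive, contrary to Lemma~\ref{lem:main}.

By symmetry, we may therefore assume that $\pi_j(\psi)<0$. Then all large classes of $\psi$ are weak, and have mass at most $1+\eps/4$ by Lemma~\ref{lem:clusters}. Since the average mass is $1$, at least $4k/5$ classes of $\psi$ are large. Similarly, all classes of $\phi$ have mass less than $1+2\eps$, so at least $k/3$ of them are large. Hence there are at least $2k/15$ common colors, and we can pick one, say $i$, other than $j$. We have $\pi_i(\psi)=-i\ne-j=\pi_j(\psi)$, so $\pi_i(\psi)<\pi_j(\psi)$ by the choice of $j$. But then $\pi_i(\phi)>\pi_j(\phi)$, a contradiction. Thus our coloring of $\E_k(G)$ is proper.

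Finally, adding edges to $G$ only removes edges from $\E_k(G)$. For any $d'\ge d+1$, the graph $G(n,d'/n)$ w.h.p.\ has at least $m$ edges, and a random $m$ of them form a graph distributed as $G$. The theorem follows, with $C+1$ in place of $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C$ and $k_0$ from Theorem~\ref{thm:exp}. By the theorem of Coja-Oghlan and Vilenchik~\cite{CoVi}, we may increase $k_0$ so that for every $k\ge k_0$ and $d\le d_k-2$, the graph $G=G(n,d/n)$ is w.h.p.\ $k$-colorable. Let
\[
\mathcal D=\bigcup_{k\ge k_0}\,[d_k+C,\ d_{k+1}-2].
\]
Since $d_{k+1}-d_k\sim2\ln k$, this set has density $1$.

If $d\ge d_k+C$ with $k\ge k_0$, then Theorem~\ref{thm:exp} and Lemma~\ref{lem:reduction} show that w.h.p.
\[
\chi(G\times H)\ge\min\{k+1,\chi(H)\}\qquad\text{for every simple graph }H.
\]
If also $d\le d_{k+1}-2$, then w.h.p.\ $\chi(G)\le k+1$, which gives the first statement. For the second, choose $k$ with $d_k+C\le d<d_{k+1}+C$. When $d$ is large, we have $d\le d_{k+2}-2$, so w.h.p.\ $\chi(G)\le k+2$.
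\end{proof}

\section{Dense Graphs}\label{sec:dense}
When both factors are typical, we can play them off against each other, and much cruder estimates suffice. Put $L=\log_2n$, and let $\mathcal G_n$ be the family of graphs on $[n]$ with the following properties.
\begin{enumerate}
\item[(a)] The chromatic number lies between $0.99n/(2L)$ and $1.01n/(2L)$.
\item[(b)] No two sets of sizes at least $1.75L$ and $2.35L$ are anticomplete.
\item[(c)] If $|A|\ge0.15L$, then at most $n^{0.9}$ vertices have no neighbor in $A$.
\end{enumerate}

\begin{lem}
W.h.p.\ $G(n,1/2)\in\mathcal G_n$.
\end{lem}
\begin{proof}
Property (a) follows from Bollob\'as's theorem~\cite{Bo} that w.h.p.\ $\chi(G(n,1/2))=(1+o(1))n/(2L)$. For (b), the expected number of anticomplete pairs of sizes $1.75L$ and $2.35L$ with intersection of size $cL$ is at most
\[
2^{(1.75+2.35-c-1.75\cdot2.35+c^2/2)L^2+O(L)}\le2^{-0.0125L^2+O(L)}.
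\]
For (c), a fixed set of size $0.15L$ has at most $n^{0.85}+L$ non-neighbors in expectation. The Chernoff bound and a union bound over the at most $n^L$ such sets finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
We may assume that $n$ is large. Let $G,H\in\mathcal G_n$ and $k=\min\{\chi(G),\chi(H)\}-1$, and put $t=n/k\ge1.98L$. Suppose that $\Psi$ is a proper $k$-coloring of $G\times H$. For each color $j$, define
\[
R_g^j=\{h:\Psi(g,h)=j\},\qquad C_h^j=\{g:\Psi(g,h)=j\},
\]
and let $X_j=\{g:|R_g^j|\ge0.1t\}$ and $Y_j=\{h:|C_h^j|\ge0.1t\}$.

If $h$ has a neighbor $h'\in R_g^j$ and $g$ has a neighbor $g'\in C_h^j$, then $(g,h')$ and $(g',h)$ are adjacent and both have color $j$. As this is impossible, property (c) gives $|X_j||Y_j|\le n^{0.9}(|X_j|+|Y_j|)$. So $\min\{|X_j|,|Y_j|\}\le2n^{0.9}$ for every $j$. By symmetry, we may assume that the set $J$ of colors with $|X_j|\le2n^{0.9}$ has size at least $k/2$.

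Call $g\in V(G)$ \emph{heavy} if $|R_g^j|\ge1.2t$ for some $j$, and \emph{light} otherwise. The sizes $|R_g^j|$ have average $t$. A light vertex therefore lies in $X_j$ for all but at most $2k/11$ colors $j$, and hence for at least $7|J|/11$ colors in $J$. By double counting, there are at most $4n^{0.9}<k/3$ light vertices. The same averaging shows that each light $g$ has $|R_g^j|\ge0.9t$ for at least $k/3$ colors $j$.

We can thus give the light vertices distinct colors $j$, each satisfying $|R_g^j|\ge0.9t$. We give each heavy vertex a color $j$ with $|R_g^j|\ge1.2t$. If adjacent vertices $g,g'$ received the same color $j$, then one of them would be heavy, and $R_g^j$ and $R_{g'}^j$ would be anticomplete sets in $H$ violating (b). So $G$ is $k$-colorable, contradicting the definition of $k$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AcNa} D. Achlioptas and A. Naor, The two possible values of the chromatic number of a random graph, \emph{Ann. of Math.} 162 (2005), 1335--1351.
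\bibitem{Bo} B. Bollob\'as, The chromatic number of random graphs, \emph{Combinatorica} 8 (1988), 49--55.
\bibitem{BuErLo} S. A. Burr, P. Erd\H os, and L. Lov\'asz, On graphs of Ramsey type, \emph{Ars Combin.} 1 (1976), 167--190.
\bibitem{CoVi} A. Coja-Oghlan and D. Vilenchik, Chasing the $k$-colorability threshold, \emph{Proc. 54th IEEE FOCS} (2013), 380--389.
\bibitem{ElSa} M. El-Zahar and N. Sauer, The chromatic number of the product of two 4-chromatic graphs is 4, \emph{Combinatorica} 5 (1985), 121--126.
\bibitem{GaSu} D. Gamarnik and M. Sudan, Limits of local algorithms over sparse random graphs, \emph{Ann. Probab.} 45 (2017), 2353--2376.
\bibitem{HeWi} X. He and Y. Wigderson, Hedetniemi's conjecture is asymptotically false, \emph{J. Combin. Theory Ser. B} 146 (2021), 485--494.
\bibitem{He} S. Hedetniemi, \emph{Homomorphisms of graphs and automata}, Technical Report 03105-44-T, University of Michigan, 1966.
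\bibitem{Ra} S. Raanes, Counterexamples to the weak Hedetniemi conjecture, arXiv:2608.07818.
\bibitem{Sh} Y. Shitov, Counterexamples to Hedetniemi's conjecture, \emph{Ann. of Math.} 190 (2019), 663--667.
\bibitem{TaZh} C. Tardif and X. Zhu, A note on Hedetniemi's conjecture, Stahl's conjecture and the Poljak--R\"odl function, \emph{Electron. J. Combin.} 26 (2019), P4.32.
\bibitem{Ze} J. A. Zeiss, Hedetniemi's conjecture for Shannon OR-capacity: counterexamples and asymptotic separation, arXiv:2610.41977.
\bibitem{Zh20} X. Zhu, A note on the Poljak--R\"odl function, \emph{Electron. J. Combin.} 27 (2020), P3.2.
\bibitem{Zh25} X. Zhu, A survey on Hedetniemi's conjecture, arXiv:2502.16078.
\end{thebibliography}

\end{document}
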